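\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem*{note}{Note}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}:}
{\hfill$\blacksquare$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\BVP}{\mathsf{BVP}_n}
\newcommand{\EPC}{\mathsf{Ext}\textrm{-}\mathsf{PC}^{\surd}_{\mathbb{Q}}}
\newcommand{\ResLin}{\mathsf{Res}\textrm{-}\mathsf{Lin}}
\newcommand{\Size}{\mathit{Size}}

\title{A Short Proof of the Lower Bound for\\
Polynomial Calculus with Extension Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
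\maketitle

\begin{abstract}
Alekseev showed that refuting the binary value principle
$1+x_1+2x_2+\ldots+2^{n-1}x_n=0$ over $\Q$ takes size $2^{\Omega(n)}$ in
Polynomial Calculus, even with extension variables and square roots. We give
a one-page proof of this theorem. The original argument rebuilds a rational
refutation as an integer one. We leave the refutation as it is and evaluate it
modulo a prime, using Cramer's rule to control the linear combinations.

One more page gives the sharper bound $\Omega(2^n)$. Both proofs use the
original size measure, in which coefficients $\pm1$ and the multipliers of
linear combinations cost nothing.
\end{abstract}

\section{Introduction}
A central task of proof complexity, as set out by Cook and Reckhow
\cite{CR79}, is to prove size lower bounds for ever stronger proof systems.
Few such bounds survive the addition of Tseitin's extension rule \cite{Tse68},
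which lets a proof abbreviate any expression by a fresh variable. This paper
simplifies the proof of one that does.

\paragraph{Algebraic proof systems.}
Polynomial Calculus \cite{CEI96} refutes a system of equations by deriving a
nonzero constant in the ideal they generate. Grigoriev and Hirsch \cite{GH03}
introduced a rule for taking square roots, and Impagliazzo, Mouli and Pitassi
\cite{IMP20} showed that extension variables of constant depth already make
Polynomial Calculus very strong. Alekseev, Grigoriev, Hirsch and Tzameret
\cite{AGHT20} proved a conditional lower bound for the Ideal Proof System on
the binary value principle $\BVP$, which asserts that a number written with
$n$ bits equals $-1$.

Alekseev \cite{Ale20} then obtained an unconditional bound on $\BVP$ for the
system $\EPC$, which has both square roots and unrestricted extension. He
first shows that the last line of a refutation over $\Z$ is divisible by all
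primes below $2^n$. Most of the work lies in the passage from $\Q$ to $\Z$.
One induction rescales the extension variables, and a second one rewrites the
refutation with integer coefficients while recording the factors it
introduces. Alekseev and Hirsch \cite{AH22} use the same translation for their
lower bound over $\Q$. Conference and journal versions of \cite{Ale20} appeared
as \cite{Ale21,Ale26}. Our theorem numbers and comparisons refer to the text of
\cite{Ale20}.

\paragraph{Logic-style systems.}
Part and Tzameret \cite{PT20} proved that $\BVP$ is exponentially hard for
$\ResLin$, resolution over linear equations \cite{RT08}. A size bound for
$\ResLin$ is also deduced in \cite{Ale20}, by simulating it in $\EPC$. We do
not revisit that simulation.

\subsection{Our results}
We give a short proof of the main theorem of \cite{Ale20}.

\begin{theorem}[{\cite[Theorem 1.1]{Ale20}}]\label{thm:main}
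Every $\EPC$ refutation of $\BVP$ has size $2^{\Omega(n)}$.
\end{theorem}

The system $\BVP$ has a solution modulo each prime $p\le 2^n$, so a refutation
cannot remain valid modulo any of these primes. On the other hand, it does
remain valid modulo $p$ unless $p$ divides the numerator or denominator of a
nonzero $2\times2$ determinant formed from its coefficients. A small refutation
has too few such determinants to account for all primes up to $2^n$.

Substituting the binary digits of $p-1$, and using primality to pass through
square roots, are Alekseev's ideas \cite[Claim 3.2]{Ale20}; they build on the
divisibility argument of \cite{AGHT20}. Reduction modulo a prime and Cramer's
rule are standard tools. Our contribution is to apply them to the rational
refutation directly. This removes the separate theorem over $\Z$, the
rescaling of variables, and both transformations of the refutation.

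Larger determinants give the sharper form of the bound.

\begin{theorem}[{\cite[Theorem 3.3]{Ale20}}]\label{thm:sharp}
Every $\EPC$ refutation of $\BVP$ has size $\Omega(2^n)$.
\end{theorem}

The last step of the argument in \cite{Ale20} takes the denominators of the
multipliers in linear combinations to have total length linear in the size,
although the size does not count these multipliers. Neither of our proofs
needs such an estimate.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:lower}
contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:sharp}
proves Theorem~\ref{thm:sharp}, using only Lemma~\ref{lem:good} from
Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
The proof system and the size measure are those of \cite{Ale20}. Logarithms
are binary, and fractions are in lowest terms with positive denominators.

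\begin{definition}[Size of a polynomial]\label{def:size}
For a rational polynomial $f$, let $\Size(f)$ be the sum of
$\lceil\log|u|\rceil+\lceil\log v\rceil$ over its nonzero coefficients $u/v$.
\end{definition}

\begin{definition}[Extended Polynomial Calculus with square root]
Let $\Gamma\subset\Q[x_1,\ldots,x_n]$. Choose any number of \textbf{extension
axioms} $y_i-Q_i$, where $Q_i\in\Q[\vec x,y_1,\ldots,y_{i-1}]$ and
$1\le i\le m$. An $\EPC$ refutation of $\Gamma$ is a sequence of
\textbf{lines} $R_1,\ldots,R_t\in\Q[\vec x,\vec y]$ ending with a nonzero
constant. Each $R_l$ is a member of $\Gamma$, is an extension axiom, or
satisfies one of the following for some $j,k<l$:
\begin{itemize}
\item $R_l=\alpha R_j+\beta R_k$ with multipliers $\alpha,\beta\in\Q$
(linear combination);
\item $R_l=zR_k$, where $z$ is one of the variables $\vec x,\vec y$
(multiplication);
\item $R_l^2=R_k$ (square root).
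\end{itemize}
Its size is $S=\sum_l\Size(R_l)$.
\end{definition}

Write $H(u/v)=|u|v$ for a nonzero rational $u/v$. By
Definition~\ref{def:size}, the product of $H(c)$ over the nonzero coefficients
$c$ of $f$ is at most $2^{\Size(f)}$. Also, every nonzero coefficient other
than $\pm1$ contributes at least $1$ to the size.

For a prime $p$, let $\Zp$ be the ring of rationals with denominator not
divisible by $p$. Reduction modulo $p$ is a ring homomorphism $\Zp\to\F_p$. A
nonzero rational $c$ is a \textbf{unit} of $\Zp$ exactly when $p\nmid H(c)$,
and units reduce to nonzero elements.

The only fact about primes that we use is Chebyshev's bound
\cite[Theorem 414]{HW}: there is a constant $\varepsilon>0$ such that
\begin{equation}\label{eq:cheb}
\sum_{p\le X,\ p\text{ prime}}\log p\ \ge\ \varepsilon X
\qquad\text{for all }X\ge2 .
\end{equation}

\section{Lower bound}\label{sec:lower}

\begin{definition}[Binary Value Principle]
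The system $\BVP$ consists of the polynomial $1+\sum_{i=1}^n2^{i-1}x_i$ and the
polynomials $x_i^2-x_i$ for $1\le i\le n$.
\end{definition}

Fix an $\EPC$ refutation $R_1,\ldots,R_t$ of $\BVP$ of size $S$. Call a prime
$p$ \textbf{good} if
\begin{itemize}
\item[(a)] all nonzero coefficients of all lines are units of $\Zp$, and
\item[(b)] every line obtained by linear combination can be written as a
combination of earlier lines with multipliers in $\Zp$.
\end{itemize}
Condition (b) does not follow from (a). For instance, $x_2$ is derived from
$x_1+x_2$ and $x_1+(p+1)x_2$ by subtracting and dividing by $p$.

\begin{lemma}\label{lem:good}
No prime $p\le2^n$ is good.
\end{lemma}

\begin{proof}
Suppose that $p\le2^n$ is good. We assign values in $\F_p$ to the variables.
Give $x_1,\ldots,x_n$ the binary digits of $p-1$, so that every polynomial of
$\BVP$ vanishes modulo $p$. Then treat $y_1,\ldots,y_m$ in order. If $y_i-Q_i$
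is a line, then $Q_i$ has coefficients in $\Zp$ by (a), and we give $y_i$ the
value of $Q_i$ modulo $p$. Otherwise we give $y_i$ the value $0$.

Evaluation at this point is a ring homomorphism
$\varphi\colon\Zp[\vec x,\vec y]\to\F_p$, and by (a) it is defined on every
line. By induction, $\varphi(R_l)=0$ for all $l$. For axioms this holds by the
choice of the point, and for linear combinations by (b). If $R_l=zR_k$, then
$\varphi(R_l)=\varphi(z)\varphi(R_k)=0$. If $R_l^2=R_k$, then
$\varphi(R_l)^2=0$ in the field $\F_p$, so $\varphi(R_l)=0$. But the constant
$R_t$ is a unit by (a), so $\varphi(R_t)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the set consisting of $0$, $1$, $-1$ and the coefficients of all
lines. Then $|C|\le S+3$, and the numerators and denominators of its elements
are at most $2^S$ in absolute value. Put
$$
\Delta=\{ad-bc\ :\ a,b,c,d\in C\}\setminus\{0\},
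\qquad N=\prod_{\delta\in\Delta}H(\delta).
$$
Each $\delta\in\Delta$ has denominator at most $2^{4S}$ and numerator at most
$2^{4S+1}$ in absolute value. Hence $\log N\le(8S+1)(S+3)^4$.

\begin{claim}
Every prime $p\nmid N$ is good.
\end{claim}
\begin{proofclaim}
All elements of $\Delta$ are units of $\Zp$. This gives (a), since
$C\setminus\{0\}\subseteq\Delta$. For (b), let $R_l=\alpha R_j+\beta R_k$.

If $R_j$ and $R_k$ are linearly dependent over $\Q$, then $R_l$ is zero or a
multiple of one of them. In the latter case the factor is a quotient of two
nonzero coefficients, so it is a unit.

Otherwise there are two monomials at which $R_j,R_k,R_l$ have coefficients
$(a_1,a_2)$, $(b_1,b_2)$, $(c_1,c_2)$ with $a_1b_2-a_2b_1\neq0$. By Cramer's
rule,
$$
\alpha=\frac{c_1b_2-c_2b_1}{a_1b_2-a_2b_1},\qquad
\beta=\frac{a_1c_2-a_2c_1}{a_1b_2-a_2b_1}.
$$
The denominator is in $\Delta$ and the numerators are in $\Delta\cup\{0\}$, so
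$\alpha,\beta\in\Zp$.
\end{proofclaim}

By Lemma~\ref{lem:good}, every prime $p\le2^n$ divides $N$. Now
\eqref{eq:cheb} gives $(8S+1)(S+3)^4\ge\varepsilon2^n$, so
$S=\Omega(2^{n/5})$.
\end{proof}

\section{Lower bound of order $2^n$}\label{sec:sharp}
To prove Theorem~\ref{thm:sharp} we need an integer $N$ with the same property
but with only $O(S)$ bits. We will let one large determinant serve many linear
combinations at once. Since coefficients $\pm1$ are free, we first sort the
lines into classes in which long runs of such coefficients do not raise the
rank.

\begin{definition}[Type of a polynomial]
Fix a linear order on monomials. Let $f\neq0$ be a polynomial over $\Q$, or
over $\F_p$ with $p$ odd, and let $c_1,\ldots,c_h$ be its nonzero coefficients
in this order. The \textbf{ratios} of $f$ are the quotients $c_{i+1}/c_i$ for
$1\le i<h$. A ratio is \textbf{trivial} if it equals $\pm1$. The \textbf{type}
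of $f$ is its set of monomials together with the positions and signs of its
trivial ratios.
\end{definition}

Multiplying $f$ by a nonzero scalar does not change its type.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that no line is zero: delete such lines, and read
$\alpha R_j+\beta\cdot0$ as $\alpha R_j+0\cdot R_j$. Define the following
nonzero integers.
\begin{itemize}
\item $L$ is the product of $H(c)$ over all occurrences of nonzero
coefficients $c$ in the lines.
\item $K$ is the product of $|u^2-v^2|$ over all occurrences of nontrivial
ratios $u/v$ in the lines.
\item For each type $\tau$ that occurs, go through the lines of type $\tau$ in
order and keep those outside the $\Q$-span of the ones already kept. Call the
kept lines $f_1,\ldots,f_r$, and let $g_i$ be $f_i$ times the product of its
denominators. The $g_i$ are linearly independent integer polynomials, so their
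coefficient matrix (one row for each $g_i$) has a nonzero $r\times r$ minor.
Fix one and call it $D_\tau$.
\end{itemize}
Put $N=2LK\prod_\tau|D_\tau|$.

\begin{claim}\label{cla:good}
Every prime $p\nmid N$ is good.
\end{claim}
\begin{proofclaim}
Condition (a) holds because $p\nmid L$. For (b), let
$R_l=\alpha R_j+\beta R_k$.

\noindent\textbf{Case 1:} $R_j$ and $R_k$ have the same type $\tau$. Then
$R_l=\sum_i\lambda_ig_i$ with $\lambda_i\in\Q$, where $\lambda_i=0$ unless $f_i$
precedes $R_l$. Cramer's rule on the columns of $D_\tau$ gives
$D_\tau\lambda_i\in\Zp$, and hence $\lambda_i\in\Zp$. Each $g_i$ is an integer
multiple of the line $f_i$, so (b) holds for $R_l$.

\noindent\textbf{Case 2:} $R_j$ and $R_k$ have different types. Reduction
modulo $p$ preserves the type of each line: no monomial disappears since
$p\nmid L$, no ratio becomes trivial since $p\nmid K$, and signs stay distinct
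since $p\ne2$. So the reductions of $R_j$ and $R_k$ are nonzero and not
proportional. Some $2\times2$ minor of the coefficients of $R_j,R_k$ is
therefore a unit, and Cramer's rule gives $\alpha,\beta\in\Zp$.
\end{proofclaim}

\begin{claim}\label{cla:size}
$N\le2^{8S+1}$.
\end{claim}
\begin{proofclaim}
We have $L\le2^S$. A ratio $u/v=c_{i+1}/c_i$ satisfies
$|u^2-v^2|\le(uv)^2\le H(c_i)^2H(c_{i+1})^2$, and a coefficient takes part in
at most two ratios. Hence $K\le L^4\le2^{4S}$.

Now fix a type $\tau$, and let $w$ be the number of nontrivial ratios in a
line of this type. Each trivial ratio makes two adjacent columns of the
coefficient matrix equal up to sign, so its rank $r$ is at most $w+1$. Each
nontrivial ratio involves a coefficient other than $\pm1$, so
$w\le2\,\Size(f_i)$ for every $i$. Thus
$r\le2\,\Size(f_i)+1\le4^{\Size(f_i)}$. The coefficients of $g_i$ are at most
$2^{\Size(f_i)}$ in absolute value. Bounding a determinant by the product of
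the $\ell_1$-norms of its rows, we get
$$
|D_\tau|\ \le\ \prod_{i=1}^r r\cdot2^{\Size(f_i)}\ \le\
\prod_{i=1}^r8^{\Size(f_i)}.
$$
Every line has just one type, so $\prod_\tau|D_\tau|\le2^{3S}$.
\end{proofclaim}

By Lemma~\ref{lem:good} and Claim~\ref{cla:good}, every prime $p\le2^n$ divides
$N$. Claim~\ref{cla:size} and \eqref{eq:cheb} give $8S+1\ge\varepsilon2^n$.
\end{proof}

\begin{note}
If each monomial costs one extra bit, as in \cite{AH22}, types are unnecessary.
Form a single minor $D$ from all the lines, exactly as $D_\tau$ was formed from
the lines of type $\tau$, and put $N=L|D|$. Case~1 then covers every linear
combination. A line $f$ with $h$ monomials gives a row of $\ell_1$-norm at most
$h2^{\Size(f)}\le2^{\Size(f)+h}$. So $N\le4^{S'}$ for the new size $S'$, and
$2S'\ge\varepsilon2^n$.
\end{note}

\section*{Open Problems}
\begin{enumerate}
\item Our bounds concern the bits of the coefficients. Must an $\EPC$
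refutation of $\BVP$ also contain superpolynomially many monomials?
\item Lemma~\ref{lem:good} relies on solutions modulo many primes, and the
translation of an unsatisfiable CNF has a solution modulo none. Can one prove
a superpolynomial $\EPC$ lower bound for such a translation? A version of this
question for a subsystem is posed in \cite{Ale20}.
\end{enumerate}

\end{document}
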